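# Nuclearity of essential groupoid C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buss and Martínez proved that nuclearity of the essential C\*-algebra of an étale groupoid implies essential amenability, and asked about the converse. We give a necessary and sufficient condition for nuclearity, valid for all second countable étale groupoids. The converse holds when each unit has countably many limit subgroups. It fails in general, even for minimal effective groupoids with abelian isotropy. If the isotropy is amenable, nuclearity of the essential algebra is equivalent to amenability of the whole groupoid.

## 1. Introduction

Throughout, $G$ is a second countable étale groupoid, not necessarily Hausdorff, with locally compact Hausdorff unit space $X$. We write $G_x=s^{-1}(x)$, $G^x=r^{-1}(x)$ and $G_x^x=G_x\cap G^x$. For a bisection $U$, the arrow of $U$ with source $y$ is $Uy$.

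Let $\mathcal C_c(G)$ be the convolution algebra spanned by the spaces $C_c(U)$, for open bisections $U$. Let $\mathfrak A_c(G)$ be the algebra it generates under *pointwise* multiplication. The set of non-dangerous units,
$$X_0=\{x\in X:\overline X\cap G_x=\{x\}\},$$
is dense and invariant. The algebra $C^*_{\rm ess}(G)$ is the separated completion of $\mathcal C_c(G)$ for $\|a\|_{\rm ess}=\sup_{y\in X_0}\|\lambda_y(a)\|$, where $\lambda_y$ is the regular representation on $\ell^2(G_y)$. The algebra $C^*_{\rm ess,max}(G)$ is the enveloping C\*-algebra of $\mathcal C_c(G)$ modulo the functions vanishing on $s^{-1}(X_0)$. See [BM, §3] for these facts.

Following [BM], $G$ is *amenable* if there is a net $0\le\xi_i\in\mathfrak A_c(G)$ with $\sum_{h\in G_x}\xi_i(h)^2\le1$ and $\xi_i^**\xi_i(g)\to1$ uniformly on compact sets. It is *essentially amenable* if these conditions are required only for $x\in X_0$ and $s(g)\in X_0$.

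### Previous results

For groupoids covered by countably many open bisections, Buss and Martínez [BM, Theorem A] proved:

1. $C^*_r(G)$ is nuclear if and only if $G$ is amenable.
2. If $C^*_{\rm ess}(G)$ is nuclear, then $G$ is essentially amenable.

Brix, Gonzales, Hume and Li [BGHL, §6] obtained the corresponding statements in terms of the Hausdorff cover. In [BM, §5.2] it is asked whether essential amenability implies nuclearity of $C^*_{\rm ess}(G)$, and whether it implies $C^*_{\rm ess,max}(G)=C^*_{\rm ess}(G)$. Examples of Martínez and Szakács [MS] show that the last equality can fail, but their essential algebras are not nuclear. I know of no earlier answer to either question, and of no earlier characterisation of nuclearity of $C^*_{\rm ess}(G)$.

### The criterion

Let $N_x\le G_x^x$ be the group generated by $\overline X\cap G_x$. The union $N$ of these groups is Borel, and $gN_{s(g)}g^{-1}=N_{r(g)}$.

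For $H\subseteq G_x$, say that a sequence $y_n\in X_0$ *tends to* $(x,H)$ if $y_n\to x$ and $1_U(y_n)\to1_H(g)$ for every $g\in G_x$ and every open bisection $U\ni g$. The sets $H$ that occur are subgroups of $N_x$ (Lemma 1). We call them *limit subgroups* and denote their set by $\mathcal X_x$. They are the units of the essential Hausdorff cover of [BGHL], and Hume [H1] used their quasi-regular representations to study the singular ideal.

The *local algebra* $A_x$ is the C\*-algebra generated by $N_x$ on $\bigoplus_{H\in\mathcal X_x}\ell^2(N_x/H)$.

Put $Q_x=G_x/N_x$. For a finitely supported function $p:Q_x\to\mathbb CN_x$, put
$$|p|=\sum_qp(q),\qquad \|p\|_{cb}=\sup\Big\|\sum_qp(q)\otimes T_q\Big\|_{A_x\otimes_{\min}B(\ell^2)},$$
with the supremum over contractions $T_q$. For an arrow $g$ and such a function $p$ on $Q_{r(g)}$, define a function on $Q_{s(g)}$ by
$$(p\cdot g)(q)=g^{-1}p(qg^{-1})g .$$

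A *kernel* is a family $(p^x)_{x\in X}$ of such functions with the following properties.

- **(K1)** The coefficient of $n\in N_{s(h)}$ in $p^{s(h)}(hN_{s(h)})$ is a Borel function of $(h,n)$.
- **(K2)** There is a compact $K\subseteq G$ with $p^x(q)=0$ whenever $q\cap K=\emptyset$.
- **(K3)** In $A_x$ we have $p^x(q)\ge0$ and $|p^x|\le1$.

A *Reiter net* is a net of kernels $p_i$ such that, uniformly for $g$ in compact subsets of $G$,
$$\big\|1-|p_i^{s(g)}|\big\|_{A_{s(g)}}+\big\|p_i^{r(g)}\cdot g-p_i^{s(g)}\big\|_{cb}\longrightarrow0 .$$
As $G$ is σ-compact, a Reiter net can be replaced by a sequence. For $x\in X_0$ we have $A_x=\mathbb C$, $Q_x=G_x$ and $\|\cdot\|_{cb}=\|\cdot\|_1$. So over $X_0$ this is the Borel form of essential amenability. The new requirement is at the dangerous units.

**Theorem A.** *$C^*_{\rm ess}(G)$ is nuclear if and only if*

- **(L)** *every local algebra $A_x$ is nuclear, and*
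- **(R)** *$G$ has a Reiter net.*

**Theorem B.** *$G$ is amenable if and only if $C^*_{\rm ess}(G)$ is nuclear and every $N_x$ is amenable. In particular, if $G$ has amenable isotropy, then $C^*_{\rm ess}(G)$ is nuclear if and only if $C^*_r(G)$ is.*

**Theorem C.** *If every $\mathcal X_x$ is countable, then $C^*_{\rm ess}(G)$ is nuclear if and only if $G$ is essentially amenable.*

**Theorem D.** *There is a minimal, effective, ample, essentially amenable groupoid $G$, with compact unit space and abelian isotropy, such that $C^*_{\rm ess}(G)$ is not nuclear. Moreover $C^*_{\rm ess}(G)=C^*_r(G)$, and this algebra is simple.*

**Theorem E.** *There is an ample groupoid $G$ such that $C^*_{\rm ess}(G)$ is nuclear and $C^*_{\rm ess,max}(G)$ surjects onto $C^*(F_2)$. It has no scalar-valued Reiter net.*

Theorems D and E answer the two questions above in the negative. Theorem E also shows that the operator coefficients in (R) are needed. Neither of (L) and (R) implies the other (Remark 5). Our standing assumption of second countability is stronger than the assumption in [BM]; we need it for disintegration.

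## 2. Preliminaries

We use the following standard results.

**Injectivity** [C, §6], [CE]. A separable C\*-algebra is nuclear if and only if each of its representations on a separable Hilbert space generates an injective von Neumann algebra. Injectivity passes to commutants, direct integrals and completely positive contractive retracts.

**Haagerup's theorem** [Ha, Theorem 3.1]. A nuclear C\*-algebra $A$ has a virtual diagonal in the weak\* closed convex hull of $\{a^*\otimes a:\|a\|\le1\}$. By convexity, there is then a net of finite sums $m_i=\sum_ja_{ij}^*\otimes a_{ij}$ with $\sum_j\|a_{ij}\|^2\le1$ and
$$\|bm_i-m_ib\|_{A\hat\otimes A}\to0,\qquad \Big\|b-\sum_ja_{ij}^*a_{ij}b\Big\|\to0\qquad(b\in A).\tag{1}$$
Here $\hat\otimes$ is the projective tensor product. The $a_{ij}$ can be taken in any dense subspace.

**Disintegration** (Renault; see [MW, §7] for the non-Hausdorff case). Let $\pi$ be a nondegenerate representation of $C^*_r(G)$ on a separable Hilbert space. There are a quasi-invariant measure $\mu$ with modular function $\Delta$, and a Borel unitary representation $L$ of $G$ on a Hilbert bundle $(\mathcal H_x)$, such that $\pi$ acts on $\int^\oplus\mathcal H_x\,d\mu$ by
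$$(\pi(a)\eta)(x)=\sum_{g\in G^x}a(g)\Delta(g)^{-1/2}L_g\eta(s(g)).$$
We have $\Delta=1$ on $G_x^x$ for almost every $x$. The commutant of $\pi$ consists of the decomposable operators $T$ such that, for almost every $x$, $L_g^*T_{r(g)}L_g=T_x$ for all $g\in G_x$.

For non-negative $\eta,\zeta$ in the unit ball of $\ell^2$,
$$\|\eta-\zeta\|_2^2\le\|\eta^2-\zeta^2\|_1\le2\|\eta-\zeta\|_2 .\tag{2}$$
So the condition $\xi_i^**\xi_i\to1$ says that the measures $\xi_i^2|_{G_x}$ have mass tending to $1$ and are asymptotically invariant in $\ell^1$ under right translation.

Fix a countable set $\mathcal F$ of functions $0\le u\le1$, each in $C_c(U)$ for some open bisection $U$, with the following property. For every open bisection $U$ and every $g\in U$, some $u\in\mathcal F\cap C_c(U)$ has $u(g)=1$.

The next lemma is essentially contained in [BGHL].

**Lemma 1.** *Every sequence in $X_0$ converging to $x$ has a subsequence tending to some $(x,H)$. In particular $\mathcal X_x\neq\emptyset$. Suppose $y_n$ tends to $(x,H)$, and let $U\ni g$ and $V\ni h$ be open bisections, where $g,h\in G_x$. Then:*

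1. *$H$ is a subgroup of $N_x$. For large $n$, $Uy_n=Vy_n$ if and only if $gH=hH$.*
2. *$r(Uy_n)$ tends to $(r(g),gHg^{-1})$.*
3. *For $a\in\mathcal C_c(G)$, $a(Uy_n)\to\hat a(gH):=\sum_{k\in gH}a(k)$.*

*Proof.* Two open bisections containing $g$ agree over a neighbourhood of $x$. Since $G_x$ is countable, a diagonal argument gives the subsequence.

(1) The sequence $y_n$ converges to every element of $H$, so $x\in H\subseteq\overline X\cap G_x$. If $y_n\in U\cap V$ then $y_n\in U^{-1}V$, so $H$ is a group. If $r(g)\ne r(h)$, both equalities in (1) fail for large $n$. If $r(g)=r(h)$, use that $Uy_n=Vy_n$ exactly when $y_n\in U^{-1}V$.

(2) For an open bisection $W$, we have $r(Uy_n)\in W$ exactly when $y_n\in U^{-1}WU$.

(3) We may assume $a=(f\circ s)1_W$ with $W$ an open bisection and $f\in C_c(s(W))$. If $x\notin s(W)$, both the limit and $\hat a(gH)$ are $0$. Otherwise apply (1) to $U$ and $W$. ∎

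For $H\in\mathcal X_x$, let $\lambda_H$ be the representation on $\ell^2(G_x/H)$ given by $\lambda_H(a)\delta_{hH}=\sum_{k\in G_{r(h)}}a(k)\delta_{khH}$. By Lemma 1,
$$\langle\delta_{gH},\lambda_H(a)\delta_{hH}\rangle=\sum_{k\in gHh^{-1}}a(k)=\lim_n\langle\delta_{Uy_n},\lambda_{y_n}(a)\delta_{Vy_n}\rangle.\tag{3}$$
Thus every finite corner of $\lambda_H(a)$ is a limit of corners of $\lambda_{y_n}(a)$. Hence $\rho_x=\bigoplus_{H\in\mathcal X_x}\lambda_H$ is a representation of $C^*_{\rm ess}(G)$.

For $q\in Q_x$, let $e_q$ be the projection onto the span of the $\delta_{hH}$ with $hH\subseteq q$. Put $e=e_{N_x}$, so that $A_x$ acts on the range of $e$. Write $a_q=\sum_{k\in q}a(k)k$. Then, in $A_x$,
$$e\rho_x(a)e=a_{N_x},\qquad e\rho_x(b)^*e_q\rho_x(a)e=b_q^*a_q\qquad(a,b\in\mathcal C_c(G)).\tag{4}$$

## 3. Necessity in Theorem A

Assume that $A=C^*_{\rm ess}(G)$ is nuclear.

**Proof of (R).** For $m\in\mathcal C_c(G)\odot\mathcal C_c(G)$, define $\Theta_x(m):Q_x\to\mathbb CN_x$ by $\Theta_x(b^*\otimes a)(q)=b_q^*a_q$. For contractions $T_q$, formula (4) gives
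$$\sum_q\Theta_x(b^*\otimes a)(q)\otimes T_q=(e\rho_x(b^*)\otimes1)\Big(\sum_qe_q\otimes T_q\Big)(\rho_x(a)e\otimes1).$$
The right side is a contractive bilinear function of $(b^*,a)\in A\times A$. Therefore
$$\|\Theta_x(m)\|_{cb}\le\|m\|_{A\hat\otimes A}.$$

Choose $m_i$ as in (1) with $a_{ij}\in\mathcal C_c(G)$, and put $p_i^x=\Theta_x(m_i)$. Properties (K1) and (K2) follow from the formula for $\Theta_x$. Property (K3) follows from (4), which gives $|p_i^x|=e\rho_x(\sum_ja_{ij}^*a_{ij})e$.

Let $u\in\mathcal F$ and $g\in G_x$ with $u(g)=1$. Then $(au)_q=a_{qg^{-1}}\,g$ and $(au^*u)_q=a_q$. Hence
$$\Theta_x(u^*m_iu)=p_i^{r(g)}\cdot g,\qquad\Theta_x(u^*um_i)=p_i^x.$$
Since also $\rho_x(u^*u)e=e$, we obtain
$$\|p_i^{r(g)}\cdot g-p_i^x\|_{cb}\le\|m_iu-um_i\|,\qquad\big\|1-|p_i^x|\big\|\le\Big\|u^*u-\sum_ja_{ij}^*a_{ij}u^*u\Big\|.$$
Both bounds tend to $0$ and depend on $g$ only through $u$. Every compact set is covered by finitely many sets $\{u=1\}$: enlarging $\mathcal F$, we may assume that their interiors cover $G$. So $(p_i)$ is a Reiter net. ∎

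**Proof of (L).** Let $\sigma$ be a unital representation of $A_x$ on $\mathcal H$. Let $\pi$ be the induced representation of $\mathcal C_c(G)$ on the completion of $\mathbb CG_x\otimes_{\mathbb CN_x}\mathcal H$. By (4), it is the minimal Stinespring dilation of the completely positive map $a\mapsto\sigma(e\rho_x(a)e)$ on $A$. So $\pi$ extends to $A$, and $\mathcal M=\pi(A)''$ is injective. Compression to $x\otimes\mathcal H$ is a completely positive contraction $E:\mathcal M\to\sigma(A_x)''$.

For $n\in N_x$, choose $u\in\mathcal F$ with $u(n)=1$. Choose $f_k\in C_c(X)$ decreasing pointwise to $1_{\{x\}}$. Then $\pi(uf_k)$ converges strongly to an operator $w_n\in\mathcal M$. It sends $h\otimes\eta$ to $nh\otimes\eta$ if $r(h)=x$, and to $0$ otherwise.

The $w_n$ span a \*-algebra leaving $x\otimes\mathcal H$ invariant. On its weak closure, $E$ is a normal \*-homomorphism onto $\sigma(A_x)''$. Such a map has a \*-homomorphic right inverse. So $\sigma(A_x)''$ is a retract of $\mathcal M$ and is injective. Hence $A_x$ is nuclear. ∎

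## 4. Sufficiency in Theorem A, and Theorem B

We first show that (R) forces the isotropy representations of $C^*_{\rm ess}(G)$ to factor through the local algebras. The method is operator norm localisation, familiar from coarse geometry. Related norms on isotropy group algebras are studied in [CN] and [H1].

**Lemma 2.** *Assume* (R). *Let $c=\sum_kc_kn_k\in\mathbb CN_x$ and $b=\sum_kc_ku_k$, where $u_k\in\mathcal F$ and $u_k(n_k)=1$. Let $f_j\in C_c(X)$, $0\le f_j\le1$, have supports shrinking to $x$. Then*
$$\limsup_j\|f_jbf_j\|_{\rm ess}\le\|c\|_{A_x}.$$

*Proof.* Fix $\varepsilon>0$. Given a kernel $p$, define functions on $s^{-1}(X_0)$ by $\xi(h)=p^{s(h)}(h)^{1/2}$ and $\varphi=\xi^**\xi$. By (R) and (2), we can choose $p$ so that $|1-\varphi|\le\varepsilon$ wherever some $u_k$ is nonzero. Let $K$ be as in (K2).

For a finite set $F\subseteq G_y$, let $\|b\|_F$ be the norm of the compression of $\lambda_y(b)$ to $\ell^2(F)$. It is unchanged by right translation of $F$.

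For $y\in X_0$, define a contraction
$$J:\ell^2(G_y)\to\ell^2(G_y)\otimes\ell^2(G_y),\qquad J\delta_h=\sum_l\xi(lh^{-1})\,\delta_h\otimes\delta_l .$$
Comparing matrix entries gives $J^*(\lambda_y(a)\otimes1)J=\lambda_y(\varphi\cdot a)$, with pointwise product on the right. For $a=f_jbf_j$, this differs from $\lambda_y(a)$ by at most $\varepsilon\sum_k|c_k|$.

The range of $(\lambda_y(f_j)\otimes1)J$ lies in $\bigoplus_l\ell^2(F_l)\otimes\delta_l$, where
$$F_l=\{h\in K^{-1}l:r(h)\in\operatorname{supp}f_j\}.$$
Translate each nonempty $F_l$ on the right by the inverse of one of its elements. This gives
$$\|f_jbf_j\|_{\rm ess}\le\varepsilon\sum_k|c_k|+\sup_F\|b\|_F,$$
where $F$ ranges over the subsets of $K^{-1}K\cap G_y$ with $y\in X_0\cap\operatorname{supp}f_j$ and $r(F)\subseteq\operatorname{supp}f_j$.

It remains to show $\limsup_j\|b\|_{F^{(j)}}\le\|c\|_{A_x}$ for any choice of such sets $F^{(j)}\subseteq G_{y_j}$. The set $K^{-1}K$ is compact. Passing to a subsequence, we may assume that $y_j$ tends to $(x,H)$, that $F^{(j)}$ has a fixed number $d$ of elements, and that these converge to arrows $h_1,\dots,h_d$. The limits lie in $G_x^x$.

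By Lemma 1 the cosets $h_1H,\dots,h_dH$ are distinct. By (3), $\|b\|_{F^{(j)}}$ converges to the norm of a compression of $\lambda_H(b)|_{\ell^2(G_x^x/H)}$. On this space $b$ acts as $c$. The $N_x$-orbits in $G_x^x/H$ have stabilisers $hHh^{-1}\in\mathcal X_x$, so the norm is at most $\|c\|_{A_x}$. ∎

**Lemma 3.** *Assume* (R). *Let $(\mu,\mathcal H,L)$ disintegrate a representation $\pi$ that factors through $C^*_{\rm ess}(G)$. Then $L|_{N_x}$ extends to $A_x$ for almost every $x$.*

*Proof.* For $a\in\mathcal C_c(G)$, let $E_a$ be the Borel set of $x$ such that $a|_{G^x}$ is supported in $N_x$. The operator $1_{E_a}\pi(a)$ is decomposable, with fibres $L(a_{N_x})$ over $E_a$. So $\|L(a_{N_x})\|\le\|a\|_{\rm ess}$ for almost every $x\in E_a$.

Discard the exceptional sets for the countably many elements $a=f(\sum_kc_ku_k)f$ with $f,u_k\in\mathcal F$ and $c_k\in\mathbb Q+i\mathbb Q$. Let $x$ be a remaining point and let $c\in(\mathbb Q+i\mathbb Q)N_x$. Choose $b$ and $f_j\in\mathcal F$ as in Lemma 2, with $f_j(x)=1$. Then $(f_jbf_j)|_{G^x}=c$, so
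$$\|L(c)\|\le\limsup_j\|f_jbf_j\|_{\rm ess}\le\|c\|_{A_x}.\qquad∎$$

The next statement is an operator-valued version of the classical averaging argument for amenable actions, due to Zimmer and Anantharaman-Delaroche.

**Proposition 4.** *Let $(\mu,\mathcal H,L)$ disintegrate a representation $\pi$ of $C^*_r(G)$, and put $B_x=C^*(L(N_x))$. Let $(p_i)$ be a sequence of families satisfying* (K1). *Suppose that for almost every $x$ the algebra $B_x$ is nuclear and, with order and norms computed in $B_x$ in place of $A_x$,*
$$p_i^x(q)\ge0,\quad|p_i^x|\le1,\quad|p_i^x|\to1,\quad\|p_i^{r(g)}\cdot g-p_i^x\|_{cb}\to0\quad(g\in G_x).$$
*Then $\pi(C^*_r(G))''$ is injective.*

*Proof.* The algebra $\mathcal P=\int^\oplus B_x'\,d\mu$ is injective and contains the commutant $\pi(C^*_r(G))'$. For $T\in\mathcal P$ and $q=hN_x\in Q_x$, put $T(q)=L_h^*T_{r(h)}L_h$. Because $hN_xh^{-1}=N_{r(h)}$, this operator lies in $B_x'$ and depends only on $q$. Saturations of null sets are null, so these statements hold for almost every $x$. Define
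$$\Phi_i(T)_x=\sum_{q\in Q_x}L(p_i^x(q))\,T(q).$$
This field is measurable by (K1), since a countable cover by bisections gives Borel choices of coset representatives. The operators $L(p_i^x(q))$ are positive, commute with all $T(q')$, and have sum at most $1$. So $\Phi_i$ is a completely positive contraction.

For $g\in G_x$ we have
$$L_g^*\Phi_i(T)_{r(g)}L_g-\Phi_i(T)_x=\sum_qL\big((p_i^{r(g)}\cdot g-p_i^x)(q)\big)T(q).$$
Since $B_x$ is nuclear, multiplication is contractive on $B_x\otimes_{\min}B_x'$. So the right side has norm at most $\|p_i^{r(g)}\cdot g-p_i^x\|_{cb}\|T\|$, which tends to $0$. By dominated convergence, $[\pi(u),\Phi_i(T)]\to0$ strongly for every $u\in C_c(U)$ and every open bisection $U$.

Hence any point-weak\* cluster point $\Phi$ of $(\Phi_i)$ maps $\mathcal P$ into the commutant. If $T$ is in the commutant, then $\Phi_i(T)_x=L(|p_i^x|)T_x$, so $\Phi(T)=T$. Thus the commutant is injective, and so is the bicommutant. ∎

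**End of the proof of Theorem A.** Assume (L) and (R). Let $\pi$ be a nondegenerate representation of $C^*_{\rm ess}(G)$ on a separable space. By Lemma 3, $B_x$ is a quotient of $A_x$ for almost every $x$. So Proposition 4 applies to any Reiter sequence, and $C^*_{\rm ess}(G)$ is nuclear. ∎

**Proof of Theorem B.** If $G$ is amenable, then its isotropy groups are amenable and $C^*_r(G)$ is nuclear [BM, §5]. So the quotient $C^*_{\rm ess}(G)$ is nuclear.

Conversely, assume that $C^*_{\rm ess}(G)$ is nuclear and every $N_x$ is amenable. Let $(p_i)$ be a Reiter sequence. The trivial representation of $N_x$ is weakly contained in each $\ell^2(N_x/H)$. So the augmentation $\epsilon:\mathbb CN_x\to\mathbb C$ extends to a character of $A_x$, and $\|\epsilon\circ p\|_1\le\|p\|_{cb}$. As $\epsilon$ is conjugation invariant, $(\epsilon\circ p_i)$ is a scalar-valued Reiter sequence.

Now let $\pi$ be any nondegenerate representation of $C^*_r(G)$ on a separable space. Each $B_x$ is nuclear, since $N_x$ is amenable. The scalar sequence satisfies the remaining hypotheses of Proposition 4, whatever $B_x$ is. Hence $C^*_r(G)$ is nuclear, and $G$ is amenable by [BM, Theorem A]. ∎

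## 5. Proof of Theorem C

One implication is [BM, Theorem A]. For the other, let $(\xi_i)$ witness essential amenability. We verify (R) and (L).

**Step 1: measures on $G_x/H$.** Each $\xi_i$ is a polynomial in elements of $\mathcal C_c(G)$. By Lemma 1(3), the limit
$$\nu_i^H(hH)=\lim_n\xi_i(Vy_n)^2$$
exists and depends only on the coset $hH$.

Suppose $\xi_i$ is supported in the compact set $K$. Choose open bisections $V_1,\dots,V_d$ through representatives of the finitely many cosets in $G_x/H$ that meet $K$. For large $n$ the arrows $V_jy_n$ are distinct. They also exhaust $K\cap G_{y_n}$, because any sequence of other arrows in these sets would have a subsequence converging to a point of $K\cap G_x$, contrary to Lemma 1(1). So the mass of $\nu_i^H$ is $\lim_n\sum_{h\in G_{y_n}}\xi_i(h)^2\le1$.

By Fatou's lemma, Lemma 1(2) and inequality (2),
$$\sum_{hH}\big|\nu_i^{gHg^{-1}}(hHg^{-1})-\nu_i^H(hH)\big|\le2\limsup_n\big(2-2\,\xi_i^**\xi_i(Uy_n)\big)^{1/2}.\tag{5}$$
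Every compact set has a compact neighbourhood. So the masses tend to $1$, and (5) tends to $0$, uniformly for $g$ in a compact set and $H\in\mathcal X_{s(g)}$.

**Step 2: (R).** The map $(x,H)\mapsto(x,(\hat u(H))_{u\in\mathcal F})$ into $X\times[0,1]^{\mathcal F}$ is injective, since $\hat u(H)=1_H(g)$ when $g\in G_x$ and $u(g)=1$. By Lemma 1, its image is the closure of $\{(y,(u(y))_u):y\in X_0\}$. So each $\mathcal X_x$ is compact in the Chabauty topology, and $x\mapsto\mathcal X_x$ is a Borel map into the space of compact subsets of $[0,1]^{\mathcal F}$. Also $\nu_i^H(hH)$ is a Borel function of $(h,H)$.

The Cantor–Bendixson ranks in an analytic family of countable compact sets are bounded by a countable ordinal, and each iterated derivative is a Borel operation [K, §§34–35]. So the last nonempty derivative $F_x$ of $\mathcal X_x$ is a finite set depending on $x$ in a Borel way. It satisfies $gF_{s(g)}g^{-1}=F_{r(g)}$. By Step 1,
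$$p_i^x(q)=\frac1{\#F_x}\sum_{H\in F_x}\ \sum_{hH\subseteq q}\nu_i^H(hH)$$
defines a Reiter net.

**Step 3: (L).** For $H\in\mathcal X_x$, the group $W_H=\{g\in N_x:gHg^{-1}=H\}/H$ acts freely on $G_x/H$ on the right. By (5) this action has almost invariant probability measures. So $W_H$ is amenable.

We claim that $\bar N=N_x/\bigcap_{H\in\mathcal X_x}H$ is amenable. Then $A_x$, being a quotient of $C^*(\bar N)$, is nuclear.

For a finitely generated $P\le N_x$, the set $S(P)=\{H\in\mathcal X_x:P\not\subseteq H\}$ is compact and $P$-invariant. Suppose the claim fails. Among finitely generated $P$ with non-amenable image in $\bar N$, choose one for which $S(P)$ has least Cantor–Bendixson rank. Then $S(P)\ne\emptyset$; let $F$ be its last nonempty derivative.

The subgroup $P_0\le P$ normalising every $H\in F$ has finite index. Put $P_1=P_0\cap\bigcap_{H\in F}H$. Then $P_0/P_1$ embeds in the amenable group $\prod_{H\in F}W_H$. Hence some finitely generated $P_2\le P_1$ has non-amenable image in $\bar N$. But $S(P_2)\subseteq S(P)\setminus F$ has smaller rank, a contradiction. ∎

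## 6. Proof of Theorem D

We use a group acting on words over an infinite alphabet. This way of obtaining minimal effective examples is due to Steinberg and Szakács [SS] and is also used in [MS].

**Step 1: the group.** Let $\Lambda=F_2$, with Cayley tree $\mathsf T$. For each oriented edge $e$ let $V_e=(\mathbb Z/2)^2$. Put
$$M=\bigoplus_eV_e,\qquad\Gamma=M\rtimes\Lambda,$$
and write $\gamma\mapsto\bar\gamma$ for the quotient map onto $\Lambda$.

Let $\mathcal Y$ be the set of subgroups $H=\bigoplus_eC_e$, where $e$ runs over the edges pointing towards some end $\omega(H)\in\partial\mathsf T$, and each $C_e\le V_e$ has order two. This set is Chabauty closed and conjugation invariant. Its members generate $M$ and have trivial intersection. Moreover:

- **(Y1)** An edge $e$ points towards $\omega(H)$ if and only if $H\cap V_e\ne0$.
- **(Y2)** Every character of $M$ is trivial on some $H\in\mathcal Y$.

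Property (Y2) holds because every character of $(\mathbb Z/2)^2$ is trivial on a subgroup of order two.

Let $F\subseteq\Gamma$ be finite and $\varepsilon>0$. Let $\nu_\omega$ be uniform measure on the first $n$ vertices of the ray from $1$ to $\omega$. Then $\|t\nu_\omega-\nu_{t\omega}\|_1\le2|t|/n$ for $t\in\Lambda$. Let $\kappa$ be uniform measure on a finite subgroup of $M$ containing $v^{-1}mv$ whenever $mt\in F$ (with $m\in M$, $t\in\Lambda$) and $v\in\Lambda$ has length at most $n+|t|$. For large $n$, the measures $\alpha_\omega=\nu_\omega*\kappa$ satisfy
$$\|\gamma\alpha_\omega-\alpha_{\bar\gamma\omega}\|_1\le\varepsilon\qquad(\gamma\in F,\ \omega\in\partial\mathsf T).\tag{6}$$

**Step 2: the groupoid.** Choose a sequence $(H_n)$ in $\mathcal Y$ with every tail dense, and put $\Omega=\bigsqcup_n\Gamma/H_n$. A letter $o\in\Omega$ has a stabiliser $\Gamma_o\in\mathcal Y$, an end $\omega(o)=\omega(\Gamma_o)$, and an image $\ell(o)\in\Gamma/M=\Lambda$. Every nontrivial element of $\Gamma$ moves infinitely many letters.

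Let $W$ be the space of finite and infinite words over $\Omega$. Its topology is generated by the cylinders $vW$ and their complements, and it is compact and totally disconnected. Let $Z$ be the profinite completion of $\Lambda$. Translation by $\Lambda$ on $Z$ is free and minimal, and preserves Haar measure. On $X=W\times Z$ define
$$\gamma(\varnothing,z)=(\varnothing,\bar\gamma z),\qquad\gamma(ow,z)=((\gamma o)w,\bar\gamma z),\qquad S_o(w,z)=(ow,\ell(o)z).$$
Then $\gamma S_o=S_{\gamma o}$.

Let $G$ be the groupoid of germs of the pseudogroup generated by these maps. Write $[\phi,y]$ for a germ and $[\phi]$ for the bisection of all germs of $\phi$. Every arrow is a germ of some $S_v\gamma S_w^{-1}$, with $v,w$ finite words. So $G$ is second countable, ample and effective. It is minimal: every nonempty open set contains some $vW\times O$ with $O\neq\emptyset$ open, and a suitable $S_v\gamma$ sends any given point there.

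At an infinite word, every germ is a germ of some $S_vS_w^{-1}$. It is determined by its source, its range and the continuous cocycle $|v|-|w|$. So the isotropy at such a point embeds in $\mathbb Z$, and is trivial if the word is not eventually periodic. The cocycle vanishes on $\overline X$, so these points lie in $X_0$.

Every other point is in the orbit of some $x=(\varnothing,z)$, whose isotropy group is $M$. The germ of $m\in M$ at $(ow,z')$ is trivial exactly when $m\in\Gamma_o$. Also $o_nw_n\to\varnothing$ exactly when $o_n$ leaves every finite set. It follows that
$$X_0=\Omega^{\mathbb N}\times Z,\qquad\mathcal X_x=\mathcal Y,\qquad N_x=M .$$
In particular all isotropy groups are abelian.

**Step 3: $C^*_{\rm ess}(G)$ is not nuclear.** The action on the $Z$-coordinate defines a continuous cocycle $c:G\to\Lambda$. Suppose $(\xi_i)$ witnesses amenability of $G$, and put
$$\zeta_i(t)=\int_Z\ \sum_{h\in G_{(\varnothing,z)},\ c(h)=t}\xi_i(h)^2\,dz\qquad(t\in\Lambda).$$
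For $t_0\in\Lambda$, the germs of $t_0$ along $\{\varnothing\}\times Z$ form a compact set. By (2) and invariance of Haar measure, $\|\zeta_i\|_1\to1$ and $\|\zeta_i*\delta_{t_0}-\zeta_i\|_1\to0$. This contradicts non-amenability of $F_2$. So $G$ is not amenable, and $C^*_{\rm ess}(G)$ is not nuclear by Theorem B.

**Step 4: $G$ is essentially amenable.** Fix a finite symmetric $F\subseteq\Gamma$, a finite $\Omega_0\subseteq\Omega$, and $0<\varepsilon<1$. Choose $\alpha$ as in (6). Choose a finitely supported $\theta:\Omega\to[0,1-\varepsilon]$ that equals $1-\varepsilon$ on $\Omega_0$ and satisfies $|\theta(\gamma o)-\theta(o)|\le\varepsilon$ for $\gamma\in F$. For instance, let $\theta$ decay linearly with the distance from $\Omega_0$ in the Schreier graph of $F$.

Each $y\in X_0$ is uniquely of the form $S_oy'$. Put $\sigma_y=[S_o^{-1},y]$, and define probability measures on $G_y$ by
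$$\beta^y=\sum_\gamma\alpha_{\omega(o)}(\gamma)\,\delta_{[\gamma^{-1},y]},\qquad\mu_0^y=\beta^y,\qquad\mu_{k+1}^y=\theta(o)\,\mu_k^{y'}\cdot\sigma_y+(1-\theta(o))\,\beta^y .$$
The dot denotes right translation. By induction, $\|\mu_{k+1}^y-\mu_k^y\|_1\le2(1-\varepsilon)^k$. Choose $k$ making this at most $\varepsilon$, and put $\mu=\mu_{k+1}$.

If $o\in\Omega_0$, the recursion gives $\|\mu^{y'}\cdot\sigma_y-\mu^y\|_1\le3\varepsilon$.

If $g=[\gamma,y]$ with $\gamma\in F$, then $\gamma y=S_{\gamma o}y'$ and $\sigma_{\gamma y}g=\sigma_y$. By (6), $\|\beta^{\gamma y}\cdot g-\beta^y\|_1\le\varepsilon$. Hence $\|\mu^{\gamma y}\cdot g-\mu^y\|_1\le3\varepsilon$.

The defect $\|\mu^{r(g)}\cdot g-\mu^{s(g)}\|_1$ is subadditive in $g$ and unchanged by inversion. Every compact set is covered by finitely many products of the bisections $[\gamma]$ and $[S_o]^{\pm1}$. So, as $F$ and $\Omega_0$ grow and $\varepsilon\to0$, the defect tends to $0$ uniformly on the part of any compact set lying over $X_0$. By (2), it remains to show that $h\mapsto\mu^{s(h)}(h)^{1/2}$ is the restriction of a non-negative element of $\mathfrak A_c(G)$.

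Let $\mathcal R$ be the ring of sets generated by the compact open bisections. All $\mathcal R$-simple functions lie in $\mathfrak A_c(G)$. For bisections $U,V$ we have
$$U(V\cap X)=U\cap UV,\qquad U(V\cap X)U^{-1}=UVU^{-1}\cap X .$$
So if $U$ is a compact open bisection and $B\in\mathcal R$ is a subset of $X$, then $UB$ and $UBU^{-1}$ lie in $\mathcal R$.

By (Y1), $\alpha_{\omega(o)}$ depends only on which of finitely many sets $[m]\cap X$, $m\in M$, contain $y$. The number $\theta(o)$ depends only on which of finitely many clopen sets contain $y$. By induction on $k$, the function $h\mapsto\mu_k^{s(h)}(h)$ is the restriction of a non-negative $\mathcal R$-simple function. The square root of such a function is again $\mathcal R$-simple.

**Step 5: $C^*_r(G)=C^*_{\rm ess}(G)$ is simple.** Let $x=(\varnothing,z)$. A character of $M$ that is trivial on $H$ is weakly contained in $\ell^2(M/H)$. So $A_x=C^*(M)$ by (Y2), and the canonical trace $\tau$ is a state on $A_x$. By (4), $a\mapsto\tau(e\rho_x(a)e)=a(x)$ is a state on $C^*_{\rm ess}(G)$. Its GNS representation is $\lambda_x$.

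Regular representations at points of one orbit are equivalent, so the reduced and essential norms agree. Finally, $G$ is minimal and the points with trivial isotropy are dense. The essential algebra of such a groupoid is simple [KM, §7]. ∎

**Remark 5.** This example satisfies (L) but not (R). For the opposite situation, let $\Gamma$ act on the one-point compactification of $\Omega\sqcup\mathbb N$, trivially on $\mathbb N$, and take germs. Then $N_\infty=\Gamma$, and $Q_x$ is a single point for $x\notin\Omega$. The measures $\sum_\gamma\alpha_{\omega(o)}(\gamma)\delta_{[\gamma^{-1},o]}$ for $o\in\Omega$, with point masses elsewhere, give (R). But $A_\infty$ surjects onto $C^*_r(\Lambda)$, because $\ell^2(\Gamma/M)$ is weakly contained in $\ell^2(\Gamma/H)$ for $H\in\mathcal Y$.

**Remark 6.** All groups in $\mathcal Y$ are infinite. Step 5 therefore appears to conflict with the criterion by finite limit subgroups stated in the recent preprint [H2, Corollary B and Theorem G]. The weak containment used in Step 5 follows directly from (Y2). Steps 3 and 4, which answer the question of [BM], do not use Step 5.

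## 7. Proof of Theorem E

Thompson's group $V$ acts transitively on the set $D$ of dyadic rationals in $[0,1)$. The C\*-algebra it generates on $\ell^2(D)$ is the Cuntz algebra $\mathcal O_2$ [HO].

Let $\Lambda=F_2$, and let $\overline\Lambda=\Lambda\cup\partial\mathsf T$ be its end compactification. Let $\Gamma=C(\overline\Lambda,V)\rtimes\Lambda$, with $V$ discrete. This countable group acts transitively on $\Omega=\Lambda\times D$ by
$$f(t,d)=(t,f(t)d),\qquad t_0(t,d)=(t_0t,d).$$
Let $G$ be the groupoid of germs of the action on the one-point compactification $X=\Omega\cup\{\infty\}$.

Every nontrivial element of $\Gamma$ moves infinitely many points, and some also fix infinitely many. So $G_\infty=\Gamma$ and $X_0=\Omega$. Hence $C^*_{\rm ess}(G)$ is generated on $\ell^2(\Omega)$ by $\Gamma$ and the compact operators.

The algebra generated by $\Gamma$ contains $1_C\otimes(v-1)$ for every clopen $C\subseteq\overline\Lambda$ and $v\in V$. The closed span of the elements $v-1$ is a nonzero ideal of the simple algebra $\mathcal O_2$, so it equals $\mathcal O_2$. Thus $\Gamma$ generates
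$$C^*\big(C(\overline\Lambda),\lambda(\Lambda)\big)\otimes\mathcal O_2 .$$
This algebra is nuclear, because $\Lambda$ acts amenably on $\overline\Lambda$ [BO, Chapter 5]. Nuclearity passes to quotients and extensions, so $C^*_{\rm ess}(G)$ is nuclear.

The quotient map $\Gamma\to\Lambda$ induces a continuous cocycle $c:G\to\Lambda$. As $\infty$ is a fixed point,
$$\chi(a)=\sum_{g\in G_\infty}a(g)\,c(g)$$
defines a surjective \*-homomorphism $\mathcal C_c(G)\to\mathbb C\Lambda$. Checking on each $C_c(U)$ shows that
$$\chi(a)=\lim_{\Omega\ni y\to\infty}\ \sum_{g\in G_y}a(g)\,c(g).$$
So $\chi$ kills every function vanishing on $s^{-1}(X_0)$. It therefore induces a surjection $C^*_{\rm ess,max}(G)\to C^*(F_2)$. In particular $C^*_{\rm ess,max}(G)$ is not nuclear and differs from $C^*_{\rm ess}(G)$, although $G$ is essentially amenable by [BM, Theorem A].

Finally, $c$ is trivial on $\overline X$, and hence on $N_\infty$. A scalar-valued Reiter net, evaluated at $\infty$ and pushed forward by $c$, would give asymptotically invariant probability measures on $F_2$. So no such net exists. ∎
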